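\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{\mathrm D^b}
\newcommand{\sA}{\mathscr A}
\newcommand{\sD}{\mathscr D}
\newcommand{\sP}{\mathscr P}
\newcommand{\sB}{\mathscr B}
\newcommand{\sU}{\mathscr U}
\newcommand{\sV}{\mathscr V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fn}{\mathfrak n}
\newcommand{\dd}{\mathbf d}
\newcommand{\rr}{\mathbf r}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Coh}{Coh}
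\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Stab}{Stab}

\title[Universality of the large twist limit]{Bridgeland stability and Gieseker stability:\\ Universality of the large twist limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\sigma$ be any numerical stability condition with a mass-Hom bound, for instance any point of the distinguished component of a smooth projective variety. Let $M$ be a smooth projective variety embedded in a moduli space of $\sigma$-stable objects and polarized by the Bayer--Macr\`i class. We prove that a sheaf on $M$ is twisted Gieseker (semi)stable if and only if the integral transform of a large twist of it is $\sigma$-(semi)stable. The Harder--Narasimhan filtrations correspond, and the threshold is uniform on bounded families. For the family of skyscraper sheaves, this recovers Gieseker stability from a single geometric stability condition, in every dimension and without moving to large volume.

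We also prove Xu's conjecture that every geometric stability condition has the ample property.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Li \cite{Li} constructed Bridgeland stability conditions on all smooth projective varieties. Xu \cite{Xu} showed that Li's family converges to Gieseker stability along suitable rays to large volume. His proof depends on the origin of that family in products of elliptic curves, where isogenies supply estimates at every scale. He also asked what survives for an arbitrary geometric stability condition, and conjectured that its heart contains all large twists of any sheaf.

In this paper we prove the conjecture, and we show that the comparison with Gieseker stability is a general property of stability conditions. It needs no knowledge of how the stability condition was constructed, and it holds along any smooth projective family of stable objects.

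\subsection{Main theorem}
Let $\sD$ be the derived category of a smooth complex projective variety, or an admissible subcategory of one. Let $\sigma=(Z,\sP)$ be a stability condition on $\sD$ with heart $\sA=\sP((0,1])$. Let $M$ be a smooth projective variety of dimension $n\ge1$, let
\[
\Phi\colon\Db(M)\longrightarrow\sD
\]
be an integral functor, and put $\cE_x=\Phi(\cO_x)$. We call $\Phi$ an \emph{embedded stable family} if the $\cE_x$ are pairwise non-isomorphic stable objects of phase $1$ and the Kodaira--Spencer maps $T_xM\to\operatorname{Ext}^1(\cE_x,\cE_x)$ are injective. The choice of phase is only a normalization. The \emph{Bayer--Macr\`i class} $\ell$ of the family \cite{BM} is given, up to a positive factor, by $\ell\cdot C=\operatorname{Im}Z(\Phi\cO_C)$.

Given an ample divisor $H$, write $F(m)=F(mH)$ and
\[
\nu_m(F)=-\frac{\operatorname{Re}Z(\Phi(F(m)))}{\operatorname{Im}Z(\Phi(F(m)))}.
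\]
A pure sheaf $F$ is \emph{$Z$-Gieseker (semi)stable} if each proper nonzero subsheaf $G$ satisfies $\nu_m(G)<(\le)\,\nu_m(F)$ for $m\gg0$. Suppose that $\ell$ is a positive multiple of $H$. For torsion-free sheaves, this notion then lies between slope stability and slope semistability. If $Z\circ\Phi$ depends only on the Hilbert polynomial, it is ordinary Gieseker stability; see Section~\ref{sec:limit}.

\begin{theorem}\label{thm:main}
Let $\sigma$ be a numerical stability condition with a mass-Hom bound. Let $\Phi$ be an embedded stable family whose Bayer--Macr\`i class is a positive multiple of an ample divisor $H$. For every bounded family $\sB$ of nonzero coherent sheaves on $M$ there is $m_\sB$ such that, for $F\in\sB$ and $m\ge m_\sB$, the object $\Phi(F(m))$ lies in $\sA$ and
\[
\Phi(F(m))\text{ is $\sigma$-(semi)stable}\quad\Longleftrightarrow\quad F\text{ is $Z$-Gieseker (semi)stable}.
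\]
Moreover, the Harder--Narasimhan filtration of $\Phi(F(m))$ is the transform of a filtration of $F$ by subsheaves.
\end{theorem}

The functor $\Phi$ need not be fully faithful, and $\dim M$ is unrestricted. Every stability condition in the distinguished component $\Stab^\dagger(X)$ of a smooth projective variety has a mass-Hom bound \cite{LLL}, and its Bayer--Macr\`i classes are ample \cite{MY}. So the theorem applies to \emph{every} embedded stable family for \emph{every} $\sigma\in\Stab^\dagger(X)$ with rational central charge. The case $\Phi=\mathrm{id}$ gives the following.

\begin{corollary}\label{cor:geometric}
Let $\sigma\in\Stab^\dagger(X)$ be geometric, with skyscraper sheaves of phase $1$. Suppose that $C\mapsto\operatorname{Im}Z(\cO_C)$ is a positive multiple of an ample divisor $H$. For each numerical class $v$ there is $m_v$ such that, for $0\ne E\in\Db(X)$ of class $v$,
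\[
E(m)\text{ is (semi)stable in $\sA$ for all }m\ge m_v\quad\Longleftrightarrow\quad E\text{ is a $Z$-Gieseker (semi)stable sheaf}.
\]
If $Z$ depends only on the Hilbert polynomial, then for $m\ge m_v$ the Gieseker moduli space of class $v$ is a union of connected components of $M_\sigma(v(m))$.
\end{corollary}

The first step is membership in the heart. It requires no mass-Hom bound and no relation between $H$ and $\ell$.

\begin{theorem}\label{thm:ample}
Let $\sigma$ be any stability condition such that all $\cE_x$ are semistable of phase $1$, and let $H$ be any ample divisor. Given $\varepsilon>0$ and a bounded family $\sB\subset\Coh(M)$, we have $\Phi(F(m))\in\sP((1-\varepsilon,1])$ for all $F\in\sB$ and all sufficiently large $m$. In particular, every geometric stability condition has the uniform ample property of \cite[\S3.3]{Xu}.
\end{theorem}

The main work is to control destabilizing subobjects, which a priori have no relation to $M$.

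\begin{theorem}\label{thm:coherent}
In the situation of Theorem~\ref{thm:main}, let $\sB$ consist of pure sheaves of positive dimension. For all sufficiently large $m$ the following holds. If $F\in\sB$ and
\[
0\longrightarrow A\longrightarrow\Phi(F(m))\longrightarrow B\longrightarrow0
\]
is exact in $\sA$, with all slopes of $A$ at least $\nu_m(F)$ and all slopes of $B$ at most $\nu_m(F)$, then $A=\Phi(I(m))$ for a saturated subsheaf $I\subset F$. These subsheaves form a bounded family.
\end{theorem}

We attach to $B$ the graded module of those sections of twists of $F$ that survive in $B$. In most degrees this module has very little Koszul homology, so it is close to the cohomology module of a complex on $M$. Riemann--Roch for that complex bounds $Z$ in terms of the Hilbert function of the module (Proposition~\ref{prop:link}). The error term is controlled by approximating almost commuting matrices by sums of skyscraper sheaves (Proposition~\ref{prop:cloud}). Counting arguments then produce the subsheaf $I$.

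\subsection{Related works}
Comparisons with Gieseker stability at large volume go back to Bridgeland \cite{Bri08} and Bayer \cite{Bay} for surfaces. In all dimensions the comparison is due to Xu \cite{Xu}, for Li's family. Xu fixes the sheaf and lets the volume grow. We fix $\sigma$ and twist the sheaf, which makes sense when $\sigma$ belongs to no known family. Neither statement formally implies the other. Theorem~\ref{thm:coherent} is the counterpart of his theorem on narrow exact sequences, and Section~\ref{sec:limit} follows his treatment of the easy implication.

For equivalences of K3 and abelian surfaces, asymptotic preservation of stability was proved by Yoshioka \cite{Yos}; see also \cite{MYY}. \'Alvarez-C\'onsul--King \cite{ACK} compare Gieseker stability with stability of Kronecker modules in two widely separated degrees. Results on syzygy bundles of large twists \cite{ELM,Mon} are in the same spirit.

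Several tools are borrowed. The noetherian argument for Theorem~\ref{thm:ample} is modelled on Abramovich--Polishchuk \cite{AP}. Lemmas~\ref{lem:count} and~\ref{lem:rank} are weak forms of Green's hyperplane restriction theorem \cite{Gre}, proved by Shearer's counting argument \cite{CGFS}. Lemma~\ref{lem:tile} combines a standard fact on locally linearly dependent operators \cite{BS} with a tiling of the kind used by Elek--Grabowski \cite{EG}.

\subsection{Conventions and Notations}
We work over $\mathbb C$. Functors are derived, and stability conditions satisfy the support property. We write $Z=-\dd+i\,\rr$. The \emph{slope} of a nonzero object of $\sA$ is $\dd/\rr\in(-\infty,\infty]$, and \emph{its slopes} are those of its Harder--Narasimhan (HN) factors. The HN truncations of $A$ are $A_{>\psi}$ and $A_{\le\psi}$, and its mass is $\|A\|$. We abbreviate $\Phi(F(m))$ to $\Phi F(m)$. The left and right adjoints of $\Phi$ are $\Psi$ and $\Phi^R$.

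All statements are unchanged if we replace $H$ by a multiple and enlarge $\sB$ by finitely many twists. We therefore assume that $H$ is very ample and that $R=\bigoplus_jH^0(\cO(j))$ is generated in degree one. From Section~\ref{sec:limit} on, the hypotheses of Theorem~\ref{thm:main} are in force, and we rescale $\dd$ and $\rr$ so that $Z(\cE_x)=-1$ and $\ell=H$.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:ample} proves Theorem~\ref{thm:ample}, and Section~\ref{sec:limit} proves the easy implication of Theorem~\ref{thm:main}. Section~\ref{sec:negl} develops homological algebra modulo objects of small mass. Sections~\ref{sec:sub} and~\ref{sec:quot} contain the estimates for subobjects and quotients. Section~\ref{sec:final} completes the proofs.

\subsection{AI disclosure}
This paper was written by an AI system.

\section{Preliminary}\label{sec:prelim}

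\subsection{Stability conditions}
Let $\psi\in\mathbb R$, and let $S$ be a union of intervals $(\psi+j,\psi+j+1]$ with $j\in\mathbb Z$. Summing over the HN factors $A_t$ of $A$, put
\begin{equation}\label{eq:subadd}
n^S_\psi(A)=\sum_{\phi(A_t)\in S}\bigl|\operatorname{Im}(e^{-i\pi\psi}Z(A_t))\bigr|.
\end{equation}
This function is subadditive in triangles, by the long exact sequence for the heart $\sP((\psi,\psi+1])$. Averaging over $\psi$ with $S=\mathbb R$ shows that the mass is subadditive. We write $n_\psi^+$ when $S=(\psi,\infty)$.

A \emph{mass-Hom bound} \cite{HLR} means that for each $G$ there is $C_G$ with $\hom(G,A)\le C_G\|A\|$ for all $A$. By Serre duality, only boundedly many shifts of a semistable object receive a nonzero map from $G$. Hence $\sum_p\hom(G,A[p])$ and $\sum_p\hom(A,G[p])$ obey bounds of the same form. We use three further facts.
\begin{itemize}
\item If $Z$ takes values in $\mathbb Q+i\mathbb Q$, then $\sA$ is noetherian \cite[Proposition 5.0.1]{AP}.
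\item The component $\Stab^\dagger(X)$ contains geometric stability conditions. All its members have a mass-Hom bound and proper good moduli spaces \cite[Theorems 1.1, 1.3 and Remark 1.2]{LLL}.
\item The heart of a geometric stability condition on $M$, with skyscrapers of phase $1$, lies in $\mathrm D^{[-n,0]}(M)$ \cite[Lemma 2.11]{FLZ}.
\end{itemize}

\subsection{Gieseker stability}
For a sheaf $F$ of dimension $d\ge1$, write its Hilbert polynomial as $P_F(t)=e(t+\hat\mu)^d/d!+O(t^{d-2})$. This defines the multiplicity $e(F)$ and the slope $\hat\mu(F)$. We quote three results from \cite[\S1.7, \S3.3]{HL}.
\begin{itemize}
\item (Grothendieck) In a bounded family of pure sheaves, the saturated subsheaves with $\hat\mu$ bounded below form a bounded family.
\item (Le Potier--Simpson) If $F$ is semistable, then $h^0(F(t))\le\frac e{d!}\max(0,t+\hat\mu+c)^d$, where $c$ depends only on $e$ and $d$.
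\item (Simpson) Pure sheaves with fixed Hilbert polynomial, whose subsheaves have $\hat\mu$ bounded above, form a bounded family.
\end{itemize}

\subsection{Infinite parameters}
To avoid long chains of quantifiers, from Section~\ref{sec:negl} on we work in a nonprincipal ultrapower indexed by $\mathbb N$; see \cite{Gol}. An \emph{internal} number, vector space or object is a class of sequences of ordinary ones, and it is \emph{standard} if the sequence is constant. The data $M,H,\sigma,\Phi$ are standard. Everything else is internal unless it is called standard. We write $a=O(\lambda)$ if $|a|\le C\lambda$ for some standard $C$, and $a=o(\lambda)$ if this holds for every standard $C>0$. The standard part is denoted by $\st$.

We use the usual principles. An internal condition that holds for all large standard integers holds for all sufficiently small infinite ones (\emph{overspill}). One that holds for all infinite integers holds for all large standard ones (\emph{underspill}). Consequently, an estimate $O(\cdot)$ or $o(\cdot)$ valid for each member of an internal set is uniform on that set. Countably many internal conditions have a common solution if any finitely many do (\emph{saturation}).

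A sheaf is \emph{limited} if it is represented by a sequence in a bounded family. Limited sheaves are the same as coherent sheaves on $M\otimes{}^*\mathbb C$, and their numerical classes are standard. A limited pure sheaf has a limited filtration, of standard length, whose factors are torsion-free of rank one on the integral components of its support.

\section{Limit of hearts and the ample property}\label{sec:ample}

In this section we assume only that $\cE_x\in\sP(1)$ for all $x$.

\begin{lemma}\label{lem:amp}
\begin{enumerate}
\item $\Psi(\sP(>0))\subset\mathrm D^{\le0}(M)$.
\item $\Phi(\Coh M)\subset\sP([1-n,1])$.
\item If $F$ is a sheaf and $B\in\sP(<1)$, then $\Hom(\Phi F(m),B)=0$ for $m\gg0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A complex $N$ lies in $\mathrm D^{\le0}$ if and only if $\Hom(N,\cO_x[j])=0$ for all $x$ and all $j<0$. This gives (1), and the upper bound in (2) follows by adjunction.

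Let $\mathbb D$ be Grothendieck duality on $M$, and put $N=\mathbb D\Phi^RB$. Then $\Hom(N,\cO_x[j])=\Hom(\cE_x,B[j])$. So $B\in\sP(<1)$ implies $N\in\mathrm D^{\le-1}$. Since $\Hom(\Phi F,B)=H^0(F\otimes N)^*$, Serre vanishing gives (3). If $B\in\sP(<1-n)$, then $N\in\mathrm D^{\le-n-1}$ and this group vanishes for every $F$. This completes (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ample}]
Rotate $\sigma$ and deform it slightly so that its central charge becomes rational \cite{Bri07}. This produces a bounded $t$-structure with noetherian heart such that
\[
\sP(\ge1)\subset\sD^{\le0}\subset\sP(>1-\varepsilon).
\]
We show by induction on $\dim F$ that $\Phi F(m)\in\sD^{\le0}$ for $m\gg0$. For a general hyperplane $H$ we have triangles
\[
\Phi F(m)\longrightarrow\Phi F(m+1)\longrightarrow\Phi(F|_H(m+1)),
\]
whose last term lies in $\sD^{\le0}$ for $m\gg0$. The first arrow is then an isomorphism on $\mathscr H^j$ for $j\ge2$ and an epimorphism on $\mathscr H^1$. Since the heart is noetherian, $\tau^{\ge1}\Phi F(m)$ is eventually a fixed object $B\in\sP(<1)$. The truncation maps $\Phi F(m)\to B$ vanish for $m\gg0$ by Lemma~\ref{lem:amp}(3). Hence $B=0$.

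For uniformity, choose $a_0,\dots,a_n$ such that each $F\in\sB$ has a resolution $0\to K\to P_n\to\dots\to P_0\to F\to0$ with $P_j$ a sum of copies of $\cO(-a_j)$. Apply the result just proved to $\cO$, and Lemma~\ref{lem:amp}(2) to $K$ and $F$.
\end{proof}

\begin{corollary}\label{cor:heart}
Let $\sigma$ be a geometric stability condition on $X$ with skyscrapers of phase $1$, and let $H$ be ample. An object $E$ is a sheaf if and only if $E(m)\in\sA$ for all $m\gg0$. Moreover, $\Db(\sA)\simeq\Db(X)$.
\end{corollary}
\begin{proof}
Both statements are deduced from the ample property in \cite[\S3.3]{Xu}.
\end{proof}

The proof of Theorem~\ref{thm:ample} also applies to $\Phi\circ\mathbb D\colon\Db(M)\to\sD^{\mathrm{op}}$, with phases reflected about $1$. It gives
\begin{equation}\label{eq:dual}
\Phi(\omega_M(-j))[n]\in\sP([1,1+\varepsilon))\qquad(j\gg0).
\end{equation}

\section{Limit implies Gieseker}\label{sec:limit}

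Since $\sigma$ is numerical, $Z(\Phi E)=\int_M\ch(E)\gamma$ for a complex combination $\gamma$ of algebraic classes. Our normalization reads $\gamma_0=-1$ and $\operatorname{Im}\gamma_1=H$. For a sheaf $F$ of dimension $d\ge1$ and multiplicity $e$, Riemann--Roch gives
\begin{equation}\label{eq:expand}
\begin{gathered}
\dd(\Phi F(m))=\frac{em^d}{d!}+O(m^{d-1}),\qquad \rr(\Phi F(m))=\frac{em^{d-1}}{(d-1)!}+O(m^{d-2}),\\
\nu_m(F)=\frac{m+\hat\mu(F)}d+c(F)+O(m^{-1}).
\end{gathered}
\end{equation}
Here $c(F)$ depends only on the numerical class of the support cycle divided by $e$. In dimension zero we have $\nu_m=\infty$. For torsion-free sheaves $c(F)$ is constant, so $Z$-Gieseker (semi)stability lies between slope stability and slope semistability.

Suppose that $Z\circ\Phi$ depends only on the Hilbert polynomial. Then $Z(\Phi F(m))=-u(\partial_m)P_F(m)$ for a polynomial $u(t)=1+(a-i)t+\cdots$ with $a$ real. If the reduced Hilbert polynomials of $G$ and $F$ differ by $bm^k+\cdots$, then the numerator of $\nu_m(G)-\nu_m(F)$ begins with a positive multiple of $b(d-k)m^{d+k-1}$. So we recover ordinary Gieseker stability.

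\begin{proposition}\label{prop:easy}
Let $\sB$ be bounded and $m$ sufficiently large. If $F\in\sB$ and $\Phi F(m)$ is (semi)stable, then $F$ is $Z$-Gieseker (semi)stable.
\end{proposition}
\begin{proof}
Dimension zero is clear. Suppose that $F$ fails the conclusion. If $F$ is impure, let $G$ be its maximal subsheaf of smaller dimension. Otherwise let $G$ violate the defining inequality. Saturation increases $\nu_m$ for large $m$, so we may take $G$ saturated, and then \eqref{eq:expand} bounds $\hat\mu(G)$ from below.

In both cases $G$ and $F/G$ range over bounded families, with finitely many numerical classes. For uniformly large $m$, Theorem~\ref{thm:ample} therefore makes $\Phi G(m)$ a proper subobject of $\Phi F(m)$ that violates (semi)stability.
\end{proof}

\section{Control of mass and negligible objects}\label{sec:negl}

\subsection{A fixed twist}
Let $\mathcal N$ be the cone of the counit $\Psi\Phi\to\mathrm{id}$, formed on kernels. For an embedded stable family, $\operatorname{Ext}^p(\cO_x,\cO_y)\to\operatorname{Ext}^p(\cE_x,\cE_y)$ is bijective for $p\le0$ and injective for $p=1$. So $\mathcal N(\cO_x)\in\mathrm D^{\le-2}$ for all $x$, and the kernel of $\mathcal N$ lies in $\mathrm D^{\le-2}(M\times M)$.

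By Theorem~\ref{thm:ample}, \eqref{eq:dual} and Serre vanishing, we can fix a standard $m_0$ such that the following hold for all $j\ge m_0$.
\begin{itemize}
\item[(a)] $\Phi\cO(j)\in\sP((\frac34,1])$, and $R_1\otimes\Phi\cO(j)\to\Phi\cO(j+1)$ is an epimorphism in $\sA$.
\item[(b)] $H^{>0}((\Psi P)(j))=0$ for every $P\in\sP(>\frac12)$.
\item[(c)] $\mathcal N(\cO(j))\in\mathrm D^{\le-2}$. Hence $\Hom(\Phi\cO(j),\Phi G)=H^0(G(-j))$ for every sheaf $G$.
\end{itemize}

\subsection{Quotient categories}
The sheaf $\cO_\Delta$ is a retract of a truncated resolution by sums of line bundles $\cO(-a)\boxtimes\cO(-a)$. So there is a fixed finite list of pairs $(a,p)$, with $p\ge0$, such that for every $j$, every $E\in\Db(M)$ is a retract of an iterated extension of the objects
\begin{equation}\label{eq:diag}
R\Gamma(E(j-a))\otimes\cO(-j-a)[p].
\end{equation}
Put $|E|=\sum_a\dim H^*(E(-a))$, the sum being over this list. By \eqref{eq:diag}, both $\|\Phi E\|$ and $|E\otimes V|$, for standard $V$, are $O(|E|)$. By the mass-Hom bound, $|\Psi A|=O(\|A\|)$.

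A \emph{gauge} $\fn$ is the set of numbers that are $O(\lambda)$, or the set of those that are $o(\lambda)$, for some $\lambda$. A vector space, an object of $\Db(M)$, or an object of $\sD$ is \emph{negligible} if its dimension, its size $|\cdot|$, or its mass lies in $\fn$. Working \emph{modulo $\fn$} means passing to the Serre quotient of the category of finite-dimensional internal vector spaces, and to the Verdier quotients of the two triangulated categories. The functors $\Phi$, $\Psi$, standard twists and $\Hom$ from standard objects descend to these quotients, as do their adjunctions.

We say that $A\in\sD$ has \emph{phases at most $b$ modulo $\fn$} if $A_{>b+\varepsilon}$ is negligible for every standard $\varepsilon>0$. Equivalently, $n_\psi^+(A)\in\fn$ for all standard $\psi>b$. This property is therefore preserved by isomorphisms and extensions modulo $\fn$. For such an $A$,
\begin{equation}\label{eq:orth}
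\Hom(P,A)=0\ \text{ modulo }\fn\qquad\text{if }P\in\sP(>b+\varepsilon)\text{ with $\varepsilon>0$ standard}.
\end{equation}
Indeed, a morphism is represented by an actual map $P\to A'$ with $A'\cong A$ modulo $\fn$, and $A'\to A'_{\le b+\varepsilon}$ is invertible modulo $\fn$.

Let $\sU$ be the class of $D\in\Db(M)$ such that $H^{>0}(D(j))$ is negligible for all large standard $j$. Define $\sV$ in the same way using $H^{<0}$. The \emph{tail} of $D$ is the graded $R$-module $(H^0(D(j)))_j$ modulo $\fn$, considered in all sufficiently large standard degrees.

\begin{lemma}\label{lem:tail}
Let $D\in\sU$ and $E\in\sV$. Modulo $\fn$, we have $\Hom(D[1],E)=0$, and morphisms $D\to E$ correspond bijectively to homomorphisms of tails.
\end{lemma}
\begin{proof}
The vanishing follows by adjunction from \eqref{eq:diag}, applied to $D$ with $j$ large.

By the Koszul complex, $R_1\otimes H^0(D(j))\to H^0(D(j+1))$ is onto for large $j$. So for large $a$, the map $P_0=H^0(D(a))\otimes\cO(-a)\to D$ is onto on tails, and its fibre $D_1$ lies in $\sU$. Choose $P_1\to D_1$ in the same way. The vanishing identifies $\Hom(D,E)$ with the kernel of $\Hom(P_0,E)\to\Hom(P_1,E)$. Since $P_1\to P_0$ presents the tail of $D$, the second assertion follows.
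\end{proof}

A \emph{point sum} is a direct sum of skyscraper sheaves, possibly of infinite internal length.

\begin{lemma}\label{lem:ff}
Let $E\in\sV$. Let $D$ be either $U\otimes\cO(j)$, with $U$ a vector space and $j\ge m_0$ standard, or an iterated extension of a standard number of point sums. Then $\Hom(D,E)\to\Hom(\Phi D,\Phi E)$ is bijective modulo $\fn$.
\end{lemma}
\begin{proof}
The complexes $\mathcal N(\cO(j))$ and $\mathcal N(\cO_x)$, for $x\in M$, form a bounded family in $\mathrm D^{\le-2}$. Hence $\mathcal N(D)[-2]\in\sU$, and we apply the vanishing in Lemma~\ref{lem:tail}.
\end{proof}

\subsection{From modules to complexes}
The \emph{Koszul homology} of a graded $R$-module is taken with respect to $R_1$.

\begin{lemma}\label{lem:theta}
Let $\fn=o(\lambda)$. Let $N$ be a graded $R$-module whose Koszul homology is negligible in every standard degree. There is $\Theta\in\Db(M)$ with the following properties.
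\begin{enumerate}
\item For standard $j$, the space $H^{\ne0}(\Theta(j))$ is negligible, and $H^0(\Theta(j))\cong N_j$ modulo $\fn$, compatibly with $R$.
\item There are an infinite $K$ and a map $N_{-K}\otimes\cO(K)\to\Theta$ whose cone $\Theta'$ satisfies $\Phi\Theta'(t)\in\sP(>1)$ for all $t\ge0$.
\item If $N$ is a submodule of $\bigoplus_jH^0(G(j))$ for a sheaf $G$, then the evaluation map $N_{-K}\otimes\cO(K)\to G$ extends to a map $\Theta\to G$, which induces the inclusion of $N$ modulo $\fn$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a standard $c>\dim R_1$ such that $H^{>0}(\cO(j))$ and the Koszul homology of $R$ in degree $j$ vanish for $j\ge c$. Let $s$ be a large standard integer.

For standard $K$, the map $N_{-K}\otimes R(K)\to N$ is onto modulo $\fn$ in standard degrees $\ge-K$. Its kernel has negligible Koszul homology in standard degrees $\ge-K+c$. Repeating this step gives a complex $F_s\to\dots\to F_0\to N$, in which $F_p$ is free and generated in degree $-K+pc$. Let $Y$ be the sheafification of $F_\bullet$. For standard $j\ge-K+(s+1)c$ we have $R\Gamma(Y(j))=(F_\bullet)_j$. Modulo $\fn$, this complex has cohomology $N_j$ in degree $0$ and no other cohomology outside degree $-s$. By overspill we may take $K$ infinite, and then the conclusion holds for all standard $j$.

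Choose a geometric stability condition $\tau$ on $M$ with a mass-Hom bound. Its mass is comparable to $|\cdot|$. By \eqref{eq:diag} and the subadditivity of \eqref{eq:subadd}, all but a negligible part of the $\tau$-mass of $Y$ lies at phases within $c'$ of $0$ or of $s$. Here $c'$ is standard and independent of $s$.

Let $\Theta=Y_{\le s/2}$, truncated with respect to $\tau$. The heart of $\tau$ lies in $\mathrm D^{[-n,0]}$. So for large $s$, the groups $H^p(\Theta(j))$ and $H^p(Y_{>s/2}(j))$ are negligible outside two widely separated ranges of $p$, around $0$ and $-s$. This proves (1). For large $s$ we also have $Y_{>s/2}\in\mathrm D^{\le-n-1}$. Thus (2) follows from (a) and Lemma~\ref{lem:amp}(2), and the chain map $Y\to G$ in (3) descends to $\Theta$.
\end{proof}

\section{Subobject estimates}\label{sec:sub}

\subsection{Removing points}
We first show that a subobject of the transform of a sheaf consists of points, up to an error of mass $O(\rr)$.

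\begin{proposition}\label{prop:points}
Let $G$ be a point sum, or an arbitrary twist of a limited pure sheaf of positive dimension. Let $A\in\sP((\frac12,1])$, and let $A\to\Phi G$ have its cone in $\sP(\le\frac32)$. Then for standard $j\ge m_0$,
\[
\hom(\Phi\cO(j),A)=\dd(A)+O(\rr(A)).
\]
\end{proposition}
\begin{proof}
By hypothesis, $\Hom(P,A)\to\Hom(P,\Phi G)$ is injective for $P\in\sP(>\frac12)$. Choose a filtration $G=G^0\supset\dots\supset G^s=0$ of standard length whose factors are torsion-free on integral subvarieties. If $G$ is a point sum, take $s=1$ instead. We construct subobjects $A=A^0\supset\dots\supset A^s$ in $\sP((\frac12,1])$ such that $A^i\to\Phi G$ factors through $\Phi G^i$. In particular, $A^s=0$.

Given $A^i$, put $P_0=A^i$. Suppose that $P_t\to\Phi(G^i/G^{i+1})$ is nonzero. By Lemma~\ref{lem:amp}(1), it corresponds to a nonzero map of sheaves $\mathscr H^0\Psi P_t\to G^i/G^{i+1}$. So some map $G^i/G^{i+1}\to\cO_{x_t}$ makes $P_t\to\cE_{x_t}$ nonzero, hence an epimorphism. Split its kernel at phase $\frac12$ into a subobject $P_{t+1}$ and a quotient $S_t$.

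Since $\dd(P_t/P_{t+1})>0$, we have $-1<\dd(S_t)\le0$. By the support property, $\rr(S_t)$ is bounded below by a fixed positive constant whenever $S_t\ne0$. Thus $\sum_t\|S_t\|=O(\rr(A))$. The process stops, because $\dd(P_t)$ is nonnegative and decreasing, and drops by $1$ when $S_t=0$. Let $A^{i+1}$ be the last $P_t$, and put $T_i=\bigoplus_t\cO_{x_t}$. The map $A^i\to\Phi T_i$ is onto, and its kernel is an iterated extension of $A^{i+1}$ and the $S_t$. Modulo $\fn=O(\rr(A))$ we obtain triangles
\[
A^{i+1}\longrightarrow A^i\longrightarrow\Phi T_i .
\]

We claim that $A^i\cong\Phi C_i$ modulo $\fn$, where $C_i$ is an iterated extension of $T_i,\dots,T_{s-1}$. This is clear for $i=s-1$, which settles the case of a point sum. Assume it for $i+1$. By Lemma~\ref{lem:ff}, the map $\Phi C_{i+1}\to\Phi G$ comes from some $\iota\colon C_{i+1}\to G$, and $\iota$ is injective on $H^0(\cdot(-m_0))$. A general linear form acts invertibly on $C_{i+1}$ and injectively on $G$. So $\iota$ is injective on tails, and $\Cone\iota\in\sV$. The connecting map $\Phi T_i\to\Phi C_{i+1}[1]$ factors through $\Phi\Cone\iota$. By Lemma~\ref{lem:ff} it is in the image of $\Phi$, which proves the claim.

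By Lemma~\ref{lem:ff} again, both $\hom(\Phi\cO(j),A)$ and $\dd(A)$ equal $\sum_i\operatorname{length}T_i$ modulo $\fn$.
\end{proof}

\subsection{Clouds}
In the rest of this section, $\fn=o(\lambda)$.

\begin{definition}
A \emph{cloud} is an object $C\in\Db(M)$ with $|C|=O(\lambda)$, together with a linear form $x$, such that for every standard $j$ the space $H^{\ne0}(C(j))$ is negligible and $x\colon H^0(C(j))\to H^0(C(j+1))$ is invertible modulo $\fn$.
\end{definition}

A cloud amounts to a tuple of matrices that satisfies the equations of $M\setminus\{x=0\}$ up to errors of negligible rank.

\begin{lemma}\label{lem:tile}
If $C$ is a non-negligible cloud, there are a non-negligible point sum $T$, supported where $x\ne0$, and a morphism $T\to C$ modulo $\fn$ that is injective on $H^0$.
\end{lemma}
\begin{proof}
Modulo $\fn$, the space $H^0(C)$ is a module over the noetherian ${}^*\mathbb C$-algebra $\Lambda=({}^*\mathbb C\otimes R)[x^{-1}]_0$. Choose an ideal $\mathfrak p$ that is maximal among those whose common kernel $V\subset H^0(C)$ is non-negligible. Every $a\notin\mathfrak p$ acts injectively on $V$ modulo $\fn$, hence invertibly. In particular, $\mathfrak p$ is prime. If $\mathfrak p$ is maximal, then $V$ is the module of a point sum, and Lemma~\ref{lem:tail} finishes the proof. Otherwise $\dim V$ is infinite, so spaces of standard dimension are negligible.

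Fix a standard $s$, and let $F_s\subset\Lambda/\mathfrak p$ be spanned by the monomials of degree at most $s$. Lift its action linearly to actual endomorphisms of $V$. Choose a maximal family $v_1,\dots,v_t\in V$ for which the evaluation map $F_s^{\oplus t}\to V$ is injective, and let $U$ be its image.

Regard $F_s$ as a space of maps $V\to V/U$. By maximality, each $v\in V$ is killed by a nonzero element of $F_s$. Choose $v_0$ with $\dim F_sv_0$ maximal, and $a\ne0$ with $av_0=0$. Then $aV\subset F_sv_0$. Indeed, if $aw\notin F_sv_0$, then $F_s(v_0+zw)$ has larger dimension for a general scalar $z$. Since $a$ is invertible on $V$ modulo $\fn$, the quotient $V/U$ is negligible.

Choose a set $S$ of points of $\operatorname{Spec}\Lambda/\mathfrak p$ such that $F_s\to H^0(\cO_S)$ is bijective, and put $T=\cO_S^{\oplus t}$. We obtain an injection $H^0(T)\to V$ with negligible cokernel. On $F_{s-1}^{\oplus t}$ it commutes with the generators of $\Lambda$ modulo $\fn$. Since $\dim F_{s-1}/\dim F_s\to1$, saturation gives a point sum whose module is isomorphic to $V$ modulo $\fn$. Now apply Lemma~\ref{lem:tail}.
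\end{proof}

\begin{proposition}\label{prop:cloud}
Work modulo $\fn$. Let $C$ be a cloud, let $B\in\sD$ have phases at most $1$, and let $u\colon\Phi C\to B$ induce an injection $H^0(C(-m_0))\to\Hom(\Phi\cO(m_0),B)$. Then $\Cone u$ has phases at most $1$.
\end{proposition}
\begin{proof}
First let $C=T$ be a point sum. We may assume that $u$ is an actual morphism. By overspill, we may also assume that $B\in\sP(\le1+\varepsilon)$ with $\varepsilon>0$ infinitesimal. Let $K\in\sP(\le1)$ be the fibre of $u$.

For standard $\delta\in(0,\frac12]$, let $L$ be the cone of $K_{>\delta}\to\Phi T$. It is an extension of $\Phi T$ and $K_{>\delta}[1]$, and also of $K_{\le\delta}$ and $B$. So $L\in\sP([1,1+\varepsilon])$, and
\[
\rr(K_{>\delta})=-\rr(L)\le\tan(\pi\varepsilon)\,\dd(L)\le\tan(\pi\varepsilon)\bigl(\operatorname{length}T+\cot(\pi\delta)\,\rr(K_{>\delta})\bigr).
\]
Hence $\rr(K_{>\delta})\in\fn$. The space $\Hom(\Phi\cO(m_0),K_{>1/2})$ embeds in $H^0(T(-m_0))$ and is killed by $u$, so it is negligible. Proposition~\ref{prop:points} gives $\dd(K_{>1/2})\in\fn$. Therefore every $K_{>\delta}$ is negligible, as required.

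In general, suppose that $\st(n^+_\psi(\Cone u)/\lambda)\ge\eta$ for some standard $\psi>1$ and $\eta>0$. Among all data $(C,x,B,u)$ satisfying the hypotheses and this inequality, choose one with $\st(h^0(C)/\lambda)$ minimal. The minimum is attained by saturation, since the requirements form a countable list of internal conditions. The cloud $C$ is not negligible, so Lemma~\ref{lem:tile} provides $T\to C$.

Put $C'=\Cone(T\to C)$ and $B'=\Cone(\Phi T\to B)$. Then $C'$ is a smaller cloud, and $B'$ has phases at most $1$ by the first case. The octahedral axiom gives $u'\colon\Phi C'\to B'$ with the same cone as $u$.

It remains to check the injectivity hypothesis for $u'$. Suppose that $u'$ kills the transform of a map $U\otimes\cO(m_0)\to C'$. Lift this map to $s\colon U\otimes\cO(m_0)\to C$. Then $u\circ\Phi(s)$ factors through $\Phi T$. By Lemma~\ref{lem:ff}, it equals $u\circ\Phi(s')$ for some $s'$ factoring through $T$. Hence $s=s'$, and the original map is zero. This contradicts minimality.
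\end{proof}

\section{Quotient estimates}\label{sec:quot}

Fix a limited pure sheaf $F$ of dimension $d\ge1$, an infinite $m$, and an exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow A\longrightarrow\Phi F(m)\longrightarrow B\longrightarrow0
\end{equation}
in $\sA$. Let $m_1$ be a standard integer that is large in terms of $F$. For a vector bundle $V$, put
\[
Q(V)=\im\bigl(\Hom(V,F(m))\to\Hom(\Phi V,B)\bigr).
\]
For $k\ge m_0$, write $Q_k=Q(\cO(k))=H^0(F(m-k))/W_k$, and put $q_k=\dim Q_k$ and $w_k=\dim W_k$. Multiplication by $R_1$ lowers the index $k$. If $B\ne0$, then $q_k>0$ for $m_0\le k\le m-m_1$, because $H^0(F(m-k))\otimes\Phi\cO(k)\to\Phi F(m)$ is onto when $k$ is infinite, by Theorem~\ref{thm:ample}, and hence for all such $k$, by (a).

For $0\le k\le m-m_1$, let $A_k$ and $B_k$ be the kernel and the image of the natural map $\Phi F(m-k)\to R_k^*\otimes B$. The slopes of $B_k$ are at most the maximal slope of $B$. An element of $R_t$ induces maps $A_{k+t}\to A_k$ and $B_{k+t}\to B_k$. If it is a nonzerodivisor on $F$, the first map is injective by Lemma~\ref{lem:amp}(2). By (a) and (c),
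\begin{equation}\label{eq:colon}
W_{k+j}=\Hom(\Phi\cO(j),A_k),\qquad Q_{k+j}\subset\Hom(\Phi\cO(j),B_k)\qquad(j\ge m_0).
\end{equation}

\subsection{Slow variation}

\begin{lemma}\label{lem:count}
Let $\dim U=h$, and let $N_0,\dots,N_a$ be consecutive pieces of a graded $\operatorname{Sym}U$-module. Let $x\in U$ be general.
\begin{enumerate}
\item If all $N_t\to U^*\otimes N_{t+1}$ are injective, then $\dim\ker(x|_{N_0})\le\frac{h-1}a\dim N_0$.
\item If all $U\otimes N_t\to N_{t+1}$ are onto, then $\dim N_a/xN_{a-1}\le\frac{h-1}a\dim N_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $a+h-1$ general elements $x_t\in U$. Their products $x_J$ over the subsets $J$ of size $a$ span $\operatorname{Sym}^aU$. So in (1), the subspaces $\ker x_J\subset N_0$ have zero intersection. Filter $N_0$ by their successive intersections. The subspace $\ker x_t$ contributes to the graded piece indexed by $J$ only if $t\notin J$. For each $J$ there are $h-1$ such indices, so $\sum_t\dim\ker x_t\le(h-1)\dim N_0$. Statement (2) is dual.
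\end{proof}

Fix a standard $\theta\in(0,\frac12)$, and consider the levels $k\in[\theta m,(1-\theta)m]$.

\begin{lemma}\label{lem:slow}
Let $p\colon\widetilde M\to M$ be a standard finite flat morphism of smooth projective varieties, and let $L$ be a standard very ample line bundle on $\widetilde M$. Put $q(N)=\dim Q((p_*N)(k))$. There is a standard $C$ such that, for every standard line bundle $N$,
\[
|q(N\otimes L)-q(N)|\le Cq(N)/m.
\]
\end{lemma}
\begin{proof}
The spaces $N_t=Q(p_*(N\otimes L^{-t})(k))$ form a graded module over $\operatorname{Sym}H^0(L)$. Let $\Omega$ be the kernel of $H^0(L)\otimes\cO\to L$. We use Fujita vanishing \cite[Theorem 1.4.35]{Laz}, which is uniform in $F$ because $F$ has a resolution by standard line bundles. It gives a standard $\delta>0$, independent of $N$, with two properties for $|t|\le\delta m$.

First, the bundle $p_*(\Omega\otimes N\otimes L^{-t-1})(k)$ is $(-\theta m/2)$-regular. Its transform lies in $\sA$, by the last paragraph of the proof of Theorem~\ref{thm:ample}. This gives the injectivity in Lemma~\ref{lem:count}(1). Second, $H^1(\Omega\otimes p^!F(m-k)\otimes N^{-1}\otimes L^t)=0$, which gives the surjectivity in Lemma~\ref{lem:count}(2). That lemma now bounds the kernel and the cokernel of a general section of $L$.
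\end{proof}

Call $k$ \emph{good} if the Koszul homology of $\bigoplus_tQ_t$ at the indices $|t-k|\le m^{1/4}$ has total dimension at most $q_km^{-3/2}$.

\begin{lemma}\label{lem:good}
All but $O(m^{3/4})$ of the levels are good.
\end{lemma}
\begin{proof}
Apply the preceding proof with $p=\mathrm{id}$, $L=\cO(1)$, and $\theta/2$ in place of $\theta$. All $q_t$ in this range are comparable to one number $q$, and $q_t-q_{t+1}=O(q/m)$.

For general linear forms $x,y$, consider the Koszul complex $Q_{t+1}\to Q_t^{\oplus2}\to Q_{t-1}$. Two applications of Lemma~\ref{lem:count} show that its outer homology groups have dimension $O(q/m^2)$. So its middle homology has dimension $-(q_{t+1}-2q_t+q_{t-1})+O(q/m^2)$. Summing over $t$, the total homology has dimension $O(q/m)$. The same bound follows for the Koszul homology with respect to $R_1$. The number of bad levels is therefore $O(m^{1/4}\cdot m^{-1}\cdot m^{3/2})$.
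\end{proof}

\subsection{Central charge and Hilbert function}

\begin{proposition}\label{prop:link}
If $k$ is good, then
\[
\rr(B_k)\le q_k-q_{k+1}+o(q_k/m),\qquad \dd(B_k)\ge(1-o(1))\,q_k.
\]
\end{proposition}
\begin{proof}
We may assume that $B\ne0$. Put $q=q_k$, $G=F(m-k)$ and $\fn=o(q/m)$.

\emph{Step 1: a complex on $M$.}
The submodule $N_j=W_{k-j}\subset H^0(G(j))$ has negligible Koszul homology in standard degrees. Let $\Theta\to G$ be given by Lemma~\ref{lem:theta}, and let $E$ be its cone. For standard $j$ we have, modulo $\fn$,
\begin{equation}\label{eq:E}
H^{\ne0}(E(j))=0,\qquad H^0(E(j))=Q_{k-j}\ \text{ as quotients of }H^0(G(j)).
\end{equation}
Let $0\le t\le k$. By Lemma~\ref{lem:theta}(2) and \eqref{eq:colon}, the object $\Phi\Theta(t)$ lies in $\sP(>0)$ and maps to zero in $B_{k-t}$. So $\Phi G(t)\to B_{k-t}$ factors through a unique actual morphism
\[
u_t\colon\Phi E(t)\longrightarrow B_{k-t}.
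\]
By uniqueness, these maps commute with $R$. Let $D$ be the fibre of $u_0$. It is the cone of $\Phi\Theta\to A_k$, so $D\in\sP(>0)$.

\emph{Step 2: the charge of $\Phi E$.} We show that
\begin{equation}\label{eq:RR}
\rr(\Phi E)=q_k-q_{k+1}+o(q/m),\qquad\dd(\Phi E)=q+O(q/m).
\end{equation}
Let $V$ be a standard vector bundle. Its dual is a retract of a finite left resolution, and of a finite right resolution, by sums of line bundles $\cO(j)$. So modulo $\fn$, the groups $\Hom^*(V,\Theta)$, $\Hom^*(V,G)$ and $\Hom^*(V,E)$ are concentrated in degree zero, and they are exact in $V$.

Choose a surjection $\cO(-a)^{\oplus h}\to V$. Modulo $\fn$, the space $\Hom(V,E)$ is then the image of $\Hom(V,G)$ in $Q_{k-a}^{\oplus h}$. The same is true of $Q(V(k))$, because $\Phi\cO(k-a)^{\oplus h}\to\Phi V(k)$ is onto. Thus
\[
\chi(V,E)=\dim Q(V(k))+o(q/m).
\]

Choose finitely many vector bundles, including $T_M$, whose Chern characters span the algebraic classes of $M$. Let $\widetilde M$ be a general complete intersection of dimension $n$ and large multidegree in the fibre product of their flag bundles. It is smooth, and $p\colon\widetilde M\to M$ is finite and flat \cite[Lemma 3.1]{KV}. Choose very ample line bundles $L_1,\dots,L_s$ on $\widetilde M$ whose classes generate a ring containing $\operatorname{td}\widetilde M$ and the pullbacks of all algebraic classes. For $b\in\mathbb Z^s$,
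\[
f(b):=\chi(p_*L^b,E)=\int_{\widetilde M}p^*\ch(E)\,e^{-b\cdot L}\,\Xi,
\]
where $\Xi$ is a unit of that ring.

By Lemma~\ref{lem:slow}, $|f(b)-f(0)|\le C|b|\,q/m$ for all standard $b$, with one standard $C$. So the polynomial $m(f(b)-f(0))/q$ has finite coefficients, and its standard part is linear. It follows that $\int\ch(E)\xi$ is $O(q/m)$ for a standard divisor class $\xi$, and is $o(q/m)$ for a standard algebraic class $\xi$ of codimension at least two. Since $\gamma_0=-1$ and $\operatorname{Im}\gamma_1=H$, we get $\rr(\Phi E)=\chi(E)-\chi(E(-1))+o(q/m)$ and $\dd(\Phi E)=\chi(E)+O(q/m)$. With \eqref{eq:E}, this is \eqref{eq:RR}.

\emph{Step 3: $D$ has little mass near phase one.}
Let $\varepsilon>0$ be infinitesimal, and put $P=D_{>1-\varepsilon}$. We claim that $\|P\|=o(q/m)$. Suppose not, and enlarge the gauge to $o(\|P\|)$.

The cone of $P\to\Phi E$ is an extension of $D_{\le1-\varepsilon}$ and $B_k$, so it lies in $\sP(\le1)$. By \eqref{eq:orth}, the map $P\to\Phi E$ is therefore nonzero modulo the gauge. Consider the actual images
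\[
V_j=\im\bigl(H^0((\Psi P)(j))\to H^0(E(j))\bigr).
\]
By (b), we have $\Psi P\in\sU$, and $V_{j+1}=R_1V_j$ for $j\ge m_0+\dim R_1$. By Lemma~\ref{lem:tail}, some $V_{j_1}$ with $j_1$ standard and in this range is non-negligible. The maps $Q_{t+1}\to R_1^*\otimes Q_t$ are injective by (a). So for standard $j\ge j_1$, \eqref{eq:E} gives
\[
\frac{\dim V_{j_1}}{2\dim R_{j-j_1}}\le\dim V_j\le\dim V_{j_1}\cdot\dim R_{j-j_1}.
\]
By overspill, there is an infinite $K_0\le m^{1/4}$ such that for all $j_1\le j\le K_0$ these inequalities hold, and the errors in \eqref{eq:E} have dimension at most $(\dim V_j)/j$.

By Lemma~\ref{lem:count}(2), a general linear form $x$ satisfies $\dim V_{j+1}/xV_j=O((\dim V_{j+1})/j)$. So $\log\dim V_j$ has upward increments $O(1/j)$, and its total variation on $[K_0/2,K_0]$ is $O(\log K_0)$. Choose $K$ in the middle of a subinterval of length $\sqrt{K_0}$ on which the variation is infinitesimal.

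Now work modulo $o(\dim V_K)$. For standard $j$, the map $x\colon V_{K+j}\to V_{K+j+1}$ is invertible. So the module $(V_{K+j})_j$ has negligible Koszul homology, and Lemma~\ref{lem:theta} realizes it by a cloud $C$. By Lemma~\ref{lem:tail}, the multiplication map factors as
\[
R_K\otimes\Psi P\xrightarrow{\ g\ }C\xrightarrow{\ \iota\ }E(K),
\]
with $g$ surjective and $\iota$ injective on tails. In particular, $g\ne0$. Since $x$ is invertible on $C$, the map $\iota$ is also injective on $H^0(\cdot(-m_0))$.

By \eqref{eq:E} and \eqref{eq:colon}, Proposition~\ref{prop:cloud} applies to $u=u_K\circ\Phi(\iota)$. So the fibre of $u$ has phases at most $0$. The adjoint $R_K\otimes P\to\Phi C$ of $g$ is killed by $u$, because $u_0$ kills $P$ and the maps $u_t$ commute with $R$. By \eqref{eq:orth} it vanishes. This contradicts $g\ne0$ and proves the claim.

\emph{Step 4: conclusion.}
Let $\eta>0$ be standard. By Step 3 and underspill, there is a standard $\varepsilon>0$ with $\|D_{>1-\varepsilon}\|\le\eta q/m$. Put $D'=D_{\le1-\varepsilon}\in\sP((0,1-\varepsilon])$. Then
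\[
\rr(B_k)+\rr(D')\le\rr(\Phi E)+\eta q/m,
\]
and both terms on the left are nonnegative. With \eqref{eq:RR}, this proves the first inequality. It also shows that $\dd(D')\le\cot(\pi\varepsilon)\,\rr(D')=O(q/m)$. Hence $\dd(B_k)\ge q-O(q/m)$.
\end{proof}

\section{Gieseker implies limit}\label{sec:final}

We keep the sequence \eqref{eq:ses}, put $e=e(F)$, and use the normalized invariants
\[
\bar\dd=\st\bigl(d!\,\dd/m^d\bigr),\qquad\bar\rr=\st\bigl((d-1)!\,\rr/m^{d-1}\bigr).
\]
Both take the value $e$ on $\Phi F(m)$.

\subsection{Sections of low degree}
Since $A_k$ embeds in $A$, we have $\rr(A_k)\le\rr(A)$. Apply Proposition~\ref{prop:points} to $(A_k)_{>1/2}$, with $j=m_0$ and $j=m_0+1$. By \eqref{eq:colon}, we get $w_{m_0}=\dd(A_{>1/2})+O(\rr(A))$ and $w_k-w_{k+1}=O(\rr(A))$. Hence
\begin{equation}\label{eq:crude}
w_k\ge\dd(A)-O(k\,\rr(A))\qquad(m_0\le k\le m-m_1).
\end{equation}

\begin{lemma}\label{lem:rank}
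We have $\rr(B_k)\ge(1-k/m)^{d-1}\rr(B)-o(m^{d-1})$.
\end{lemma}
\begin{proof}
Choose $N=m-m_1$ general linear forms $x_1,\dots,x_N$. For a set $J$ of $d-1$ indices, let $F_J$ be the restriction of $F$ to the locus $\{x_t=0,\ t\in J\}$. These sheaves and the kernels of $F\to F_J$ form a bounded family, and $\rr(\Phi F_J(m))=e$. Consider
\[
\Phi F(m)\longrightarrow\bigoplus_J\Phi F_J(m).
\]
Multiplication by $\prod_{t\notin J}x_t$ maps $\Phi F(m_1+d-1)$ into the summand indexed by $J$. That map is an epimorphism onto $\Phi F_J(m_1+d-1)$, followed by the transform of a sheaf map with kernel and cokernel of finite length. So the cokernel of the displayed map has $\rr=0$. By \eqref{eq:expand}, its kernel has $\rr=o(m^{d-1})$.

Filter $A$ by the successive intersections of the kernels of $A\to\Phi F_J(m)$, with graded pieces $\operatorname{gr}_JA$. If $S$ is a set of $k$ indices, then $\prod_{t\in S}x_t$ embeds $A_k$ in $A$. The image maps to zero in $\Phi F_J(m)$ whenever $J$ meets $S$. Therefore
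\[
\rr(A_k)\le\sum_{J\cap S=\emptyset}\rr(\operatorname{gr}_JA)+o(m^{d-1}).
\]
Averaging over $S$ gives $\rr(A_k)\le(1-k/m)^{d-1}\rr(A)+o(m^{d-1})$. Subtract this from $\rr(\Phi F(m-k))$.
\end{proof}

\begin{proposition}\label{prop:profile}
Let $\theta\in(0,1)$ be standard and $k=\lfloor\theta m\rfloor$. Then
\[
\st(d!\,q_k/m^d)\le\bar\dd(B)-\bigl(1-(1-\theta)^d\bigr)\,\bar\rr(B).
\]
\end{proposition}
\begin{proof}
Let $k'=\lfloor\theta'm\rfloor$ for a small standard $\theta'>0$. By \eqref{eq:crude}, $q_{k'}\le\dd(B)+C\theta'm^d$, with $C$ standard and independent of $\theta'$. For good $t\in[k',k]$, Proposition~\ref{prop:link} and Lemma~\ref{lem:rank} give
\[
q_t-q_{t+1}\ge(1-t/m)^{d-1}\rr(B)-o(m^{d-1}).
\]
The remaining levels contribute $o(m^d)$ in total, by Lemmas~\ref{lem:slow} and~\ref{lem:good}. Sum over $t$ and let $\theta'\to0$.
\end{proof}

For a standard $\varepsilon\in(0,1)$, put $k=\lfloor(1-\varepsilon)m\rfloor$, and let $I_\varepsilon\subset F$ be the subsheaf generated by $W_k$. We claim that
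\begin{equation}\label{eq:mult}
w_k\le(e(I_\varepsilon)+o(1))\frac{(\varepsilon m)^d}{d!},\qquad
\dim(R_{k-m_0}W_k)\ge(e(I_\varepsilon)-o(1))\frac{k^d}{d!}.
\end{equation}
Choose a finite linear projection $f$ from the support of $F$ to $\mathbb P^d$. The sheaf $f_*F$ embeds in $\cO(c)^{\oplus e}$ for a standard $c$. So $f_*I_\varepsilon$ embeds in a sum of $e(I_\varepsilon)$ copies of $\cO(c)$, which gives the first bound. For a large standard $c$, the space $R_cW_k$ spans the generic fibre of $f_*I_\varepsilon$. It thus contains $e(I_\varepsilon)$ elements that are independent over the coordinate ring of $\mathbb P^d$, which gives the second bound.

\subsection{Small quotients}
Every quotient of $\Phi F(m)$ has positive slopes. We show that the small ones behave as if they had dimension at most $d-1$.

\begin{proposition}\label{prop:small}
If $\bar\dd(B)=0$, then all slopes of $B$ are greater than $m/(d-\frac12)$.
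\end{proposition}
\begin{proof}
Suppose not. Replacing $B$ by its last HN factor, we may assume that $B\ne0$ is semistable of slope at most $m/(d-\frac12)$. Take a small standard $\varepsilon>0$ and put $k'=\lfloor(1-\varepsilon)m\rfloor$. Proposition~\ref{prop:profile} gives $q_{k'}=o(m^d)$. By \eqref{eq:mult}, $e(I_\varepsilon)=e$, so $\dim F/I_\varepsilon<d$.

Let $U\subset R_1$ be a general subspace of dimension $d$. The sheaf $F/UF$ has standard finite length, and $I_\varepsilon$ maps onto it. Hence there is a standard $c$ such that $W_t\to H^0((F/UF)(m-t))$ is onto for $t\le k'-c$. Since $F$ is limited, the kernel of $H^0(F(m-t))\to H^0((F/UF)(m-t))$ is $U\cdot H^0(F(m-t-1))$. Thus $UQ_{t+1}=Q_t$ for $t\le k'-c$.

Choose a good level $k=(\varepsilon+o(1))m$. Lemma~\ref{lem:count}(2) gives $q_k-q_{k+1}\le\frac{d-1+o(1)}{(1-2\varepsilon)m}\,q_k$. The slopes of $B_k$ are at most $m/(d-\frac12)$, so Proposition~\ref{prop:link} yields
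\[
(1-o(1))\,q_k\le\dd(B_k)\le\frac m{d-\frac12}\,\rr(B_k)\le\frac{d-1+o(1)}{(d-\frac12)(1-2\varepsilon)}\,q_k.
\]
Since $q_k>0$, this is false for small $\varepsilon$.
\end{proof}

\subsection{Destabilizing sequences become coherent}

\begin{proof}[Proof of Theorem~\ref{thm:coherent}]
Put $\nu=\nu_m(F)=m/d+O(1)$. Suppose that in \eqref{eq:ses} the slopes of $A$ are at least $\nu$ and those of $B$ are at most $\nu$. By underspill and Grothendieck's lemma, it suffices to show that $A=\Phi I(m)$ for a limited saturated subsheaf $I$.

\emph{Step 1: the subsheaf.}
The slope condition gives $\bar\dd(B)\le\bar\rr(B)$. Letting $\theta\to1$ in Proposition~\ref{prop:profile} forces equality. Put $e'=\bar\dd(A)=\bar\rr(A)$. The same proposition now gives $w_k\ge(e'-o(1))(\varepsilon m)^d/d!$ for $k=\lfloor(1-\varepsilon)m\rfloor$. Also $w_{m_0}=(e'+o(1))m^d/d!$. By \eqref{eq:mult},
\[
e'\le e(I_\varepsilon)\le(1-\varepsilon)^{-d}e'.
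\]
So $e'$ is an integer, and $e(I_\varepsilon)=e'$ for small $\varepsilon$. Let $I$ be the saturation of $I_\varepsilon$.

\emph{Step 2: if $\varepsilon$ is small, then $A\to\Phi F(m)$ factors through $\Phi I(m)$.}
Let $Y$ be an integral component of the support of $F$, let $m'\ge m$, and let $0\ne A'\subset\Phi\cO_Y(m')$ have slope at least $\nu$. Apply \eqref{eq:crude} to this inclusion. It gives a standard $c>0$, independent of $A'$ and $m'$, such that the transform of some nonzero section $\cO(\lfloor cm\rfloor)\to\cO_Y(m')$ lands in $A'$. The image of this transform is $\Phi\cO_Y(\lfloor cm\rfloor)$. Hence
\begin{equation}\label{eq:big}
\bar\rr(A')\ge c^{d-1}.
\end{equation}

Suppose that $A\to\Phi((F/I)(m))$ is nonzero. The image of $\mathscr H^0\Psi A\to(F/I)(m)$ is then pure of dimension $d$, so it has a nonzero map to some $\cO_Y(m')$. Let $A'$ and $A''$ be the image and the kernel of the resulting map $A\to\Phi\cO_Y(m')$.

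The sections in $R_{k-m_0}W_k$ lie in $I$, so their transforms land in $A''$. By Proposition~\ref{prop:points} and \eqref{eq:mult}, $\bar\dd(A''_{>1/2})\ge(1-\varepsilon)^de'$. Every quotient of $A$ has slope at least $\nu$, so
\[
\bar\rr(A')\le\bar\rr(A/A''_{>1/2})\le\bar\dd(A/A''_{>1/2})\le\bigl(1-(1-\varepsilon)^d\bigr)e'.
\]
For small $\varepsilon$ this contradicts \eqref{eq:big}. If $I=0$ we are done, so assume that $I\ne0$.

\emph{Step 3: $I$ is limited.}
Choose a limited filtration of $F$ whose factors $G_j$ are torsion-free of rank one on the components of its support. It induces subsheaves $I_j\subset G_j$ and exact sequences
\[
0\to A^j\to\Phi G_j(m)\to B^j\to0.
\]
By Step 2 and Lemma~\ref{lem:amp}, the inclusion of $A^j$ factors through $\Phi I_j(m)$. In particular, $A^j=0$ when $I_j=0$. Let $\Sigma$ be the set of the other indices. Then $\sum_{j\in\Sigma}e(G_j)=e(I)=\bar\dd(A)$, so $\bar\dd(B^j)=0$ for $j\in\Sigma$.

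Apply the additive function $\dd-\nu\rr$. It is nonpositive on $B$, and it is $O(m^{d-1})$ on each $\Phi G_j(m)$ by \eqref{eq:expand}. For $j\in\Sigma$, its value on $B^j$ is at least $\dd(B^j)/(3d)$ by Proposition~\ref{prop:small}. Hence $\dd(B^j)=O(m^{d-1})$ for $j\in\Sigma$. Now \eqref{eq:crude} gives
\[
h^0(I_j(m-m_0))\ge\hom(\Phi\cO(m_0),A^j)\ge\frac{e(I_j)\,m^d}{d!}-O(m^{d-1}).
\]
The sheaf $I_j$ has rank one on an integral variety, so it is stable. The Le Potier--Simpson estimate bounds $\hat\mu(I_j)$ from below by a standard number. The same follows for $\hat\mu(I)$, and $I$ is limited by Grothendieck's lemma.

\emph{Step 4: $A=\Phi I(m)$.}
By Theorem~\ref{thm:ample}, we now have $A\subset\Phi I(m)\subset\Phi F(m)$ in $\sA$. The quotient $\Phi I(m)/A$ has $\bar\dd=0$. It is a subobject of $B$, so its slopes are at most $\nu$. By Proposition~\ref{prop:small}, applied to $I$, it is zero.
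\end{proof}

\subsection{The comparison}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in $\sA$ is Theorem~\ref{thm:ample}, and one implication is Proposition~\ref{prop:easy}. For the rest, by underspill we may take $F$ limited and $m$ infinite. If $\dim F=0$, then $\Phi F(m)$ is semistable of phase $1$, and it is stable when $F$ has length one.

Let $F$ be pure of positive dimension. If $\Phi F(m)$ is unstable, let $A$ be the part of its HN filtration with slopes greater than $\nu_m(F)$. If it is strictly semistable, let $A$ be a proper nonzero subobject of the same slope. In either case $A=\Phi I(m)$, with $I$ limited and saturated. The rational function $t\mapsto\nu_t(I)-\nu_t(F)$ has standard coefficients, so its sign at $m$ is its eventual sign. Thus $F$ is not $Z$-Gieseker semistable in the first case, and not $Z$-Gieseker stable in the second.

Repeating the first case for $I$ and $F/I$ shows, by induction on the multiplicity, that the HN filtration of $\Phi F(m)$ comes from limited subsheaves. All its slopes are $m/d+O(1)$, where $d=\dim F$. For a general $F$, we therefore obtain the HN filtration by refining the torsion filtration.
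\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geometric}]
By \eqref{eq:expand} and Simpson's theorem, the $Z$-Gieseker semistable sheaves of class $v$ form a bounded family. So Theorem~\ref{thm:main} gives the implication from right to left. The converse follows from Corollary~\ref{cor:heart} and Proposition~\ref{prop:easy}.

Suppose that $Z$ depends only on the Hilbert polynomial. Twisting identifies the stack of Gieseker semistable sheaves with an open substack of the stack of $\sigma$-semistable objects. Enlarge $m_v$ so that Theorem~\ref{thm:main} also applies to the Jordan--H\"older factors of these sheaves. The substack is then a union of S-equivalence classes, so its good moduli space is open in $M_\sigma(v(m))$. It is also closed, because it is projective.
\end{proof}

Theorem~\ref{thm:main} has content even for the simplest stability conditions.

\begin{corollary}
Let $C$ be a smooth projective curve of genus at least two. Let $M$ be a smooth closed subvariety of positive dimension of a moduli space of stable bundles on $C$ of coprime rank and degree. Let $\cE$ be a universal bundle and $H$ the theta polarization. If $F$ is a slope stable torsion-free sheaf on $M$, then $\operatorname{pr}_{C*}(\cE\otimes\operatorname{pr}_M^*F(m))$ is a stable vector bundle on $C$ for all $m\gg0$.
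\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to slope stability on $\Db(C)$, rotated so that the $\cE_x$ have phase $1$. Its Bayer--Macr\`i class is a positive multiple of the theta class.
\end{proof}

\begin{remark}[Scope of the argument]
The direction of the twist matters. On the blow-up of $\mathbb P^2$ at a point, with line class $h$ and exceptional curve $C$, take a geometric $\sigma$ with $\ell=2h-C$, and take $H=10h-C$. Then $\cO(m)$ has slope $\frac{99}{38}m+O(1)$, while its quotient $\cO_C(m)$ has slope $m+O(1)$. So even a line bundle becomes unstable; compare \cite{AM}.

We do not treat classes $\ell$ that span an irrational ray. We do not claim that every semistable object of the class of $\Phi F(m)$ is the transform of a sheaf. We also do not know whether the mass-Hom bound can be removed from Theorem~\ref{thm:main}.
\end{remark}

\end{document}
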